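\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{An Extrapolation Estimator for Quantile Panel Data Models with Many More Individuals than Periods}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The available theory for fixed effects quantile regressions requires $N=o(T^3)$ with independent data and $N=O(T)$ with dependent data, and its bias corrections rely on derivatives of the individual error densities. We remove both requirements when the model is linear near the quantile of interest and the slope of one continuous regressor changes with the quantile. Our two-step estimator extrapolates a smoothed quantile score to an infinite conditional scale, where the individual effect has no influence. If the slope function is analytic, the estimator is $\sqrt{NT}$-consistent and asymptotically normal without bias when $N$ is any power of $T$. Its rate is $N^{-1/2+o(1)}T^{-1/2}$ even when $T$ is only a power of $\log N$. Quantile-specific effects, serial dependence and feedback are allowed. We also prove a converse: uniform $\sqrt{NT}$-consistency is possible if and only if $N$ grows at most polynomially in $T$.
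\end{abstract}

\section{Introduction}

Quantile regressions with individual effects go back to Koenker (2004), and their theory has developed along two lines. With $T$ fixed, Rosen (2012) and Khan and Tamer (2026) studied what quantile restrictions identify, while Canay (2011) and Arellano and Bonhomme (2016) obtained point identification by restricting the individual effects. With $T$ large, Kato et al.\ (2012) and Galvao et al.\ (2020) proved asymptotic normality when $N$ is small relative to $T$, and Galvao and Kato (2016) derived the bias of a smoothed estimator when $N$ and $T$ are comparable. Chen and Huo (2019) did the same for a smoothed version of Canay's two-step estimator, and showed that ignoring the bias can ruin the coverage of confidence intervals.

Applications, however, usually have $N$ much larger than $T$. The large-$T$ approach starts from an expansion
\[
\hat\beta-\beta(\tau)=\frac{1}{\sqrt{NT}}\,\mathcal N(0,\mathbf V)+\frac{b}{T}+\text{remainder},
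\]
and removes $b/T$ analytically or by a jackknife (Hahn and Newey 2004; Dhaene and Jochmans 2015). In quantile models, both $b$ and the remainder depend on derivatives of the individual error densities. To our knowledge, the best results are those of Arellano et al.\ (2026) and Chiang and Wu (2026). For serially independent data they reach $N=o(T^3)$, using at least three derivatives of the densities. Under serial dependence, Chiang and Wu require $N=O(T)$.

Those two papers use the linear specification at a single quantile. Empirical work reports many quantiles and maintains it at all of them. We show that this additional structure changes what can be achieved. Suppose that the model is linear near $\tau$, that the common slope is an analytic function of the quantile, and that the slope of one continuous regressor has a nonzero derivative at $\tau$. We prove three results.
\begin{enumerate}
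\item[(i)] For every $p$, there is a two-step estimator that is $\sqrt{NT}$-consistent and asymptotically normal, with no bias, whenever $N\le T^p$. The individual quantile functions need only one derivative, with a H\"older remainder, at the single point $\tau$. The data may be serially dependent, with feedback from outcomes to regressors.
\item[(ii)] As soon as $T$ exceeds a fixed power of $\log N$, the estimation error is of order $(NT)^{-1/2}\exp(C\log N/\log T)$.
\item[(iii)] No estimator is uniformly $\sqrt{NT}$-consistent if $N$ grows faster than every power of $T$. When $N=T^p$, the smallest attainable error, multiplied by $\sqrt{NT}$, diverges with $p$. Thus the usual property that bias correction costs nothing to first order must eventually fail.
\end{enumerate}
The upper bounds also cover slope functions with finitely many derivatives. Our assumptions and those of the earlier papers are not nested: we ask for more across quantiles, and for much less of the individual distributions.

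Several ingredients have antecedents. Our score is orthogonal to high order in the sense of Mackey et al.\ (2018). Bonhomme et al.\ (2024, 2026) construct such scores, for any order, in likelihood and moment models. Their notion concerns derivatives of the expected score with respect to the nuisance parameter, whereas here the nuisance parameter is a function for which higher derivatives need not exist. Extrapolating to zero contamination is the idea of SIMEX (Cook and Stefanski 1994), although we simulate no noise. The polynomial structure we use is related to that of the moments in random coefficient models (Beran and Hall 1992; Botosaru and Powell 2026). The recursion for our weights resembles devices of Robins et al.\ (2008) and Deshpande et al.\ (2018). Hiding a parameter behind a rough function with suitable moments is a lower bound technique used by Wang et al.\ (2008).

Section 2 presents the model and the identity behind the estimator. Section 3 defines the estimator and gives its rate and limit distribution. Section 4 contains the lower bound, and Section 5 concludes. The proofs are in the Appendix.

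\section{Revisiting the Fixed Effects Quantile Model}
\subsection{The Model}

We observe $Y_{it}\in\mathbb R$ and $X_{it}\in\mathbb R^d$ for $i\le N$ and $t\le T$, with
\begin{equation}\label{m1}
Y_{it}=Q_i(U_{it}|X_{it}),\qquad U_{it}\,|\,X_{it}\sim\mathcal U[0,1],
\end{equation}
where $Q_i(\cdot|x)$ is nondecreasing. Fix $\tau\in(0,1)$ and a constant $L$ such that $I=[\tau-1/L,\tau+1/L]\subset(0,1)$. The specification is
\begin{equation}\label{m2}
Q_i(u|x)=\alpha_i(u)+\beta(u)'x\qquad\text{for }u\in I,\ x\in\X .
\end{equation}
The functions $\alpha_i(\cdot)$ are fixed parameters, and the object of interest is $\beta(\tau)$. The model of Canay (2011) and Chen and Huo (2019) is the special case in which the $\alpha_i(\cdot)$ differ only by constants.

The set $\X$ is chosen by the researcher, and observations with $X_{it}\notin\X$ are not used. It is a compact box with nonempty interior for the continuous regressors, which include the first one. If there are discrete regressors, $\X$ is the product of this box and a finite set of their values with full affine span. Let $\nu$ be the product of Lebesgue measure and counting measure on $\X$.

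Write $\gamma=\beta^{(1)}(\tau)$ and $\lambda_i=\alpha_i^{(1)}(\tau)$, where superscripts in parentheses denote derivatives. The conditional scale $\sigma_i(x)=\lambda_i+\gamma'x$ is the reciprocal of the conditional density at the $\tau$th quantile.

\subsection{Expansion of the Smoothed Score}

To see the idea, let $d=1$ and take preliminary estimates $\hat\alpha_i$ and $\hat\sigma_i(x)=\hat\lambda_i+\hat\gamma x$. With $z=1/\hat\sigma_i(x)$, the standardized residual at rank $u$ is exactly
\[
\frac{Q_i(u|x)-\hat\alpha_i-bx}{\hat\sigma_i(x)}=V(u)+z\,\Delta_i(u),
\]
where $V(u)=[\beta(u)-b]/\hat\gamma$ and $\Delta_i(u)=\alpha_i(u)-\hat\alpha_i-\hat\lambda_iV(u)$. The estimation error in the individual effect and its roughness in $u$ both sit in $\Delta_i(u)$, which is multiplied by $z$. For a smoothed indicator $K$ and a bandwidth $h$,
\[
K\Big(\frac{V+z\Delta_i}{h}\Big)=\sum_{j=0}^q\frac{K^{(j)}(V/h)}{j!}\Big(\frac{\Delta_i}{h}\Big)^jz^j+O\Big(\Big|\frac{\Delta_i}{h}\Big|^{q+1}\Big).
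\]
The sum is a polynomial in $z$ whose constant term does not involve $\alpha_i(\cdot)$. The point $z=0$ is never observed. But $z$ varies over time if $\hat\gamma\ne0$, so a polynomial regression within each individual recovers the constant term. Only $K$ has been differentiated, which is why $q$ can be large when $\alpha_i(\cdot)$ is rough.

\section{A New Estimator Based on Extrapolation}
\subsection{The New Estimator}

Choose an order $q\ge1$ and a bandwidth $h=T^{-a}$ with $0<a<1/2$. Take blocks $S_0,\ldots,S_q$ of $n=\lfloor T/(2q+2)\rfloor$ consecutive periods, in time order and separated by gaps of $n$ periods. Let $\Px_{ij}$ denote the average over $t\in S_j$ for individual $i$. Define
\[
K(v)=\int_v^\infty k(y)\,dy,\qquad k(v)=(1-v^2)^{q+d+1}\,\Pi(v)\,\one\{|v|\le1\},
\]
where $\Pi$ is the polynomial of degree at most $2q$ such that $\int k(v)v^jdv=\one\{j=0\}$ for $0\le j\le2q$.

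In the first step, for each $i$, run the ordinary quantile regressions of $Y_{it}$ on $(1,X_{it}')'$ at levels $\tau$ and $\tau+h$, using the periods $t\in S_0$ with $X_{it}\in\X$. Call the coefficient vectors $\hat\vartheta_i(\tau)$ and $\hat\vartheta_i(\tau+h)$, and set
\[
(\hat\alpha_i,\tilde\beta_i')'=\hat\vartheta_i(\tau),\qquad(\hat\lambda_i,\hat\gamma_i')'=\frac{\hat\vartheta_i(\tau+h)-\hat\vartheta_i(\tau)}{h},\qquad\hat\sigma_i(x)=\hat\lambda_i+\hat\gamma_i'x.
\]
The scale estimate is a difference quotient, as in Hendricks and Koenker (1992). Let $\tilde\beta=N^{-1}\sum_i\tilde\beta_i$.

Next, put $z_i(x)=(1,x_2,\ldots,x_d)'/\hat\sigma_i(x)\in\mathbb R^d$. Let $\phi_i(x)$ be the vector of all monomials of degree at most $q$ in $z_i(x)$, multiplied by $\one\{x\in\X\}$, and let $\Gamma_{ij}=\Px_{ij}[\phi_i\phi_i']$. Let $R_{i0}$ be the matrix that sends the coefficient vector of a polynomial $P$ to
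\begin{equation}\label{L}
\mathcal L_i(P)=\hat\gamma_iP(0)+\big(0,\partial_2P(0),\ldots,\partial_dP(0)\big)'.
\end{equation}
With $+$ denoting the Moore--Penrose inverse, define for $j=1,\ldots,q$
\begin{equation}\label{w}
w_{ij}(x)=R_{i,j-1}\Gamma_{i0}^+\phi_i(x),\qquad R_{ij}=R_{i,j-1}-R_{i,j-1}\Gamma_{i0}^+\Gamma_{ij}.
\end{equation}

In the second step, form the scores
\[
\psi_{it}(b)=\tau-K\Big(\frac{Y_{it}-\hat\alpha_i-b'X_{it}}{h\,\hat\sigma_i(X_{it})}\Big),\qquad g_i(b)=\sum_{j=1}^q\Px_{ij}\big[w_{ij}(X_{it})\psi_{it}(b)\big].
\]
Set $g_i=0$ if $\hat\sigma_i$ is not positive on $\X$. The estimator $\hat\beta(\tau)$ minimizes $\|\sum_ig_i(b)\|$ over $\|b-\tilde\beta\|\le h/\log T$.

\medskip
\noindent\textbf{Remark 1:} The weights $w_{i1}$ are those of a least squares extrapolation to $z=0$, with the Gram matrix taken from $S_0$. Each later block corrects the error left by the previous ones. The function $w_{ij}$ depends only on blocks before $S_j$, which is what allows feedback. The second step is a smoothed estimating equation in $d$ unknowns, of the type studied by Kaplan and Sun (2017). \qed

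\subsection{Rate of Convergence}

\begin{ass}
Let $\eta\in(0,1]$, $s\in\{2,3,\ldots,\infty\}$ and $0<\kappa\le1/(4d+8)$.\\
(i) The sequences $\{(X_{it},U_{it})\}_t$ are independent across $i$. Each is absolutely regular, with mixing coefficient at most $Le^{-j/L}$ at lag $j$.\\
(ii) For each $i$ there is a measure $\mu_i\ge\nu/L$ on $\X$ such that, with probability at least $1-(NT)^{-2}$,
\[
\Big|\frac1{|S|}\sum_{t\in S}f(X_{it})\one\{X_{it}\in\X\}-\int f\,d\mu_i\Big|\le T^{-\kappa}
\]
for all intervals $S$ of at least $T^{1-\kappa}$ periods and all $1$-Lipschitz $f:\X\to[-1,1]$.\\
(iii) $|\alpha_i(u)-\alpha_i(\tau)-\lambda_i(u-\tau)|\le L|u-\tau|^{1+\eta}$ on $I$, and $1/L\le\sigma_i\le L$ on $\X$.\\
(iv) $\beta$ is $s$ times continuously differentiable on $I$, with $\|\beta^{(j)}\|\le L^jj!$ for $1\le j\le s$.\\
(v) $|\gamma_1|\ge1/L$.
\end{ass}

Part (i) allows lagged outcomes among the regressors, serially correlated ranks and deterministic regressors. No condition is placed on joint densities over time. Part (ii) says that the regressors fill $\X$ steadily. By Lemma 1(iii), it holds for stationary regressors whose law dominates $\nu/L$. Part (iii) is the only smoothness asked of the individual effects. The outcome need have no moments, and it need have no density away from the $\tau$th quantile. In part (iv), $s=\infty$ means that the slope function is analytic. Part (v) requires heteroskedasticity in one continuous regressor. If $\beta_1(\cdot)$ is analytic and not constant, then $\gamma_1\neq0$ at all but isolated values of $\tau$.

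All results hold along any sequence of models that satisfy the assumptions with the same constants, and therefore hold uniformly.

\begin{thm}
Suppose that Assumption 1 holds, and fix $0<c<\min\{a\eta,\,1/2-a,\,\kappa\}$. There are constants $A$ and $C$, depending only on $(\tau,\X,L,\eta,\kappa,a,c)$, with the following property. If $T\to\infty$, $T\ge(\log N)^A$ and $1\le q\le\log(NT)$, then
\[
\|\hat\beta(\tau)-\beta(\tau)\|=O_P\Big(C^q\big[(NT)^{-1/2}+T^{-cq}+T^{-as}\big]\Big),
\]
where $T^{-\infty}=0$. In particular, if $s=\infty$ and $q=\lceil\log(NT)/(2c\log T)\rceil$, then for another constant $C$,
\[
\|\hat\beta(\tau)-\beta(\tau)\|=O_P\Big(\frac{\exp(C\log N/\log T)}{\sqrt{NT}}\Big).
\]
\end{thm}

\noindent\textbf{Remark 2:} The individual effects enter the bound through $T^{-cq}$, which can be made smaller than any power of $T$ for every $\eta>0$. The term $T^{-as}$ depends only on the smoothness of the common slope. \qed

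\subsection{Asymptotic Distribution and Inference}

For inference we also need the variance of the score not to degenerate.

\begin{ass}
For every $i$, every interval $S$ and every bounded $f$,
\[
\mathrm{Var}\Big(\sum_{t\in S}f(X_{it})\big[\tau-\one\{U_{it}\le\tau\}\big]\Big)\ge L^{-1}\sum_{t\in S}\Ex[f(X_{it})^2].
\]
\end{ass}

This holds with $L\ge1/[\tau(1-\tau)]$ when $U_{it}$ is independent of $X_{it}$ and the past. Define the clustered variance estimator
\[
\hat\Omega=\frac TN\sum_{i=1}^Ng_i(\hat\beta(\tau))\,g_i(\hat\beta(\tau))'.
\]

\begin{thm}
Suppose that Assumptions 1 and 2 hold, and that $N\to\infty$ with $N\le T^p$. Let $q$ be fixed, let $c$ be as in Theorem 1, and suppose that $\min\{cq,as\}>(p+1)/2$. Then
\[
\hat\Omega^{-1/2}\sqrt{NT}\,\big(\hat\beta(\tau)-\beta(\tau)\big)\overset d\to\mathcal N(0,\mathbf I_d),
\]
and the eigenvalues of $\hat\Omega$ are bounded away from zero and infinity in probability.
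\end{thm}

\noindent\textbf{Remark 3:} The constants $a$ and $q$ can be chosen to satisfy this condition whenever $p<s-1$. Hence every $p$ is allowed if the slope function is analytic. \qed

\section{A Lower Bound}

In Theorem 1 the factor $C^q$ grows with $\log N/\log T$. We now show that some such loss is unavoidable, even for independent data and for individual effects with any finite number of derivatives.

Let $d=1$ and $\X=[0,1]$. Draw the $X_{it}$ independently from $\mathcal U[0,1]$ and then hold them fixed, and let the $U_{it}$ be i.i.d. For an integer $r\ge2$ and $\omega\in(0,1]$, let $\mathcal M(r,\omega)$ be the class of models such that:
\begin{itemize}
\item equation \eqref{m2} holds for all $u\in(0,1)$;
\item Assumptions 1(iii) and 1(iv) hold with $\eta=1$ and $s=\infty$, and $\gamma\ge\omega$;
\item the first $r$ derivatives of every $\alpha_i$ are bounded by $L$ on $I$.
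\end{itemize}

\begin{thm}
There are positive constants $L_0$ and $c_0$, depending only on $(\tau,r)$, such that the following holds for $L\ge L_0$. Fix $\omega\in(0,1]$ and an odd integer $m\ge1$, and let $N\to\infty$ with $N\ge T^{400m^2r^2}$. Then, with probability approaching one over the regressors,
\[
\inf_{\check\beta}\ \sup_{\mathcal M(r,\omega)}P\Big[\,|\check\beta-\beta(\tau)|\ge\frac{c_0\,\omega\,(1+1/\omega)^m}{m\sqrt{NT}}\Big]\ge\frac13,
\]
where the infimum is over all estimators.
\end{thm}

Suppose that $T\ge(\log N)^A$. By Lemma 1(iii), the realized regressors satisfy Assumption 1(ii) with probability approaching one. The models in $\mathcal M(r,1)$ then satisfy Assumption 1. If $\log N/\log T$ is unbounded, Theorem 3 applies along a subsequence for every odd $m$, and $2^m/m\to\infty$. Together with Theorem 1, this gives the exact range of the parametric rate.

\begin{cor}
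Let $d=1$, $\X=[0,1]$ and $s=\infty$, let $L$ be large, and let $N,T\to\infty$ with $T\ge(\log N)^A$. There is an estimator that is $\sqrt{NT}$-consistent uniformly over the models satisfying Assumption 1 if and only if $\log N=O(\log T)$.
\end{cor}

\noindent\textbf{Remark 4:} When $N=T^p$ with $p$ large, Theorems 1 and 3 place the minimax error, multiplied by $\sqrt{NT}$, between $e^{\sqrt p/C}$ and $e^{Cp}$. We do not close this gap. \qed

\medskip
\noindent\textbf{Remark 5:} Assumption 1(v) cannot be dropped. With $m=3$, the lower bound is at least $c_0\omega^{-2}/(3\sqrt{NT})$. Letting $\omega\to0$ shows that, without (v), uniform $\sqrt{NT}$-consistency already fails at $N=T^{3600r^2}$. \qed

\medskip
\noindent\textbf{Remark 6:} Theorem 3 conditions on the regressors, so the individual effects may depend on their realized paths. We do not claim the bound when the effects are independent of these paths. \qed

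\section{Conclusion}

Linearity at neighbouring quantiles and heteroskedasticity together remove the incidental parameter bias of quantile regressions to any order, with no derivatives of the individual densities. For an analytic slope function, standard inference is possible when $N$ is any power of $T$, and the parametric rate cannot be kept beyond that range.

These results concern rates and asymptotic validity. The estimator is not efficient, its variance can grow quickly with $q$, and we report no simulations. Time effects, a data-driven choice of $q$ and $h$, and the optimal constant in Remark 4 remain open.

\appendix
\numberwithin{equation}{section}
\section{Proof of the Main Results}

Write $\beta_0=\beta(\tau)$, $\hat\beta=\hat\beta(\tau)$ and $\delta=T^{-c}$. Until the proof of Theorem 3, $C$ is a generic constant depending only on the quantities listed in Theorem 1, and $T$ is large. Since $q\le\log(NT)\le T^{1/A}+\log T$, we can choose $A$ so that
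\begin{equation}\label{rates}
n\ge T^{1-\kappa},\qquad q^{2d+2}T^{-\kappa}=o(\delta),\qquad\frac{\log(NT)}{\sqrt n}=o(\delta h),\qquad h\le h^\eta=o(\delta).
\end{equation}
We use two standard facts.
\begin{itemize}
\item[(F1)] Consider $l$ blocks of an absolutely regular sequence, separated by lags of at least $j$. The total variation distance between their joint law and the product of their marginal laws is at most $l$ times the mixing coefficient at lag $j$ (Berbee 1979).
\item[(F2)] Consider a univariate polynomial of degree at most $2q$ on a subinterval of $[-C,C]$ of length at least $1/C$. The sum of its absolute coefficients is at most $C_1^q$ times its $L^2$ norm on that interval, where $C_1$ depends only on $C$. This follows by expanding in Legendre polynomials.
\end{itemize}

\begin{lemma}
Let Assumption 1(i) hold. Let $S$ be an interval, and let $\zeta_t$ be a function of $(X_{it},U_{it})$ with $\Ex\zeta_t=0$ and $|\zeta_t|\le1$.\\
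(i) For every $D$ there is $C_D$ such that $|\sum_{t\in S}\zeta_t|\le C_D|S|^{1/2}\log(NT)$ with probability at least $1-(NT)^{-D}$.\\
(ii) $\Ex(\sum_{t\in S}\zeta_t)^2\le C|S|\max_t(\Ex|\zeta_t|)^{1/2}$ and $\Ex(\sum_{t\in S}\zeta_t)^4\le C|S|^2$.\\
(iii) Suppose that the law of $X_{it}$ does not depend on $t$ and dominates $\nu/L$ on $\X$. Then Assumption 1(ii) holds for large $T$, provided that $T\ge(\log N)^A$ with $A$ large.
\end{lemma}
\begin{proof}
(i) Let $l=\lceil C_1\log(NT)\rceil$. The claim is trivial if $|S|<l$. Otherwise split $S$ into residue classes modulo $l$, each with at most $2|S|/l$ elements. By (F1) and Hoeffding's inequality, the sum over one class is at most $2|S|^{1/2}$ in absolute value, except with probability $2e^{-l}+TLe^{-l/L}$. Sum over the classes and take $C_1$ large.

(ii) The covariance inequality for bounded mixing variables gives
\[
|\Ex\zeta_t\zeta_{t'}|\le\min\{\Ex|\zeta_t|,\,Ce^{-|t-t'|/L}\},\qquad|\Ex\zeta_{t_1}\zeta_{t_2}\zeta_{t_3}\zeta_{t_4}|\le C\min\{e^{-(t_2-t_1)/L},\,e^{-(t_4-t_3)/L}\}
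\]
for $t_1\le\cdots\le t_4$. Bound each minimum by the geometric mean and sum.

(iii) Let $\mu_i$ be the law of $X_{it}$ restricted to $\X$. Partition $\X$ into $O(T^{2\kappa d})$ cells of diameter $O(T^{-2\kappa})$. Apply (i) to the centred indicator of each cell on each interval. The difference in Assumption 1(ii) is then at most
\[
CT^{-2\kappa}+CT^{2\kappa d-(1-\kappa)/2}\log(NT),
\]
which is $o(T^{-\kappa})$ for large $A$ because $(2d+3/2)\kappa<1/2$.
\end{proof}

Let $E_{ij}$ be the event that the inequality in Assumption 1(ii) holds for $S=S_j$ and all the functions $f$ specified there. In $E_{i0}$ we require in addition that
\begin{equation}\label{pilot}
\|\hat\vartheta_i(u)-\vartheta_i(u)\|\le\delta h\quad\text{for }u\in\{\tau,\tau+h\},\qquad\text{where }\vartheta_i(u)=(\alpha_i(u),\beta(u)')'.
\end{equation}
Each $E_{ij}$ depends only on block $S_j$ of individual $i$.

\begin{lemma}
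Under Assumption 1, $P(E_{ij}^c)\le2(NT)^{-2}$. On $E_{i0}$, $|\hat\lambda_i-\lambda_i|+\|\hat\gamma_i-\gamma\|\le C\delta$.
\end{lemma}
\begin{proof}
The second claim follows from \eqref{pilot} and Assumptions 1(iii) and 1(iv). For the first claim, only \eqref{pilot} needs proof. Uniformly in $x\in\X$ and $|v-\tau|\le Ch$,
\[
Q_i(v|x)=Q_i(\tau|x)+\sigma_i(x)(v-\tau)+O(h^{1+\eta}).
\]
Let $u\in\{\tau,\tau+h\}$ and $|y|\le C\delta h$. Monotonicity of $Q_i(\cdot|x)$ gives
\[
P[Y_{it}\le Q_i(u|x)+y\,|\,X_{it}=x]=u+y/\sigma_i(x)+O(h^{1+\eta}).
\]
Let $\rho_u$ be the check function and $e_{it}=Y_{it}-Q_i(u|X_{it})$. Integrating the last display in $y$,
\[
\Ex[\rho_u(e_{it}-y)-\rho_u(e_{it})\,|\,X_{it}=x]=\frac{y^2}{2\sigma_i(x)}+O(|y|h^{1+\eta}).
\]
Take $y=\delta h\,(1,x')e$ for a unit vector $e\in\mathbb R^{d+1}$. When the inequality in Assumption 1(ii) holds for $S_0$, the block average of these conditional means, over the periods with $X_{it}\in\X$, is at least $(\delta h)^2/C$.

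The summands, centred at their conditional means, are bounded by $C\delta h$ and are $C\delta h$-Lipschitz in $e$. Apply Lemma 1(i) on a $T^{-1}$-net of the unit sphere. With probability at least $1-(NT)^{-2}$, their average is
\[
O\big(\delta h[\log(NT)/\sqrt n+T^{-1}]\big)=o\big((\delta h)^2\big),
\]
uniformly in $e$ and for both values of $u$. The objective function is then larger on the sphere of radius $\delta h$ about $\vartheta_i(u)$ than at its centre. By convexity, all minimizers lie inside this sphere.
\end{proof}

In the next two lemmas we drop the index $i$. Let $\mathcal H$ be the space of functions $P(z(x))$ on $\X$ with $\deg P\le q$, extended by zero outside $\X$. Let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$.

\begin{lemma}
(i) $K$ has $q+d+1$ continuous derivatives, and $\|K^{(j)}\|_\infty\le C^qj!$ for $0\le j\le q+d+1$.\\
(ii) On $E_0\cap\cdots\cap E_{j-1}$, we have $\|w_j\|_\infty\le C^q$.\\
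(iii) On $E_0\cap\cdots\cap E_q$, every $f=P\circ z\in\mathcal H$ satisfies
\[
\Big\|\sum_{j=1}^q\Px_j[w_jf]-\mathcal L(P)\Big\|\le C^q\delta^q\|f\|_\infty .
\]
\end{lemma}
\begin{proof}
(i) Let $\|\cdot\|_*$ be the $L^2[-1,1]$ norm with weight $(1-v^2)^{q+d+1}$. The moment conditions and (F2) on $[-1/2,1/2]$ give
\[
\|\Pi\|_*^2=\int k\Pi=\Pi(0)\le C^q\|\Pi\|_* .
\]
Hence $\|\Pi\|_*\le C^q$. By (F2), $K$ coincides on $[-1,1]$ with a polynomial of degree $O(q)$ whose absolute coefficients sum to at most $C^q$. Since $k$ vanishes to order $q+d+1$ at $\pm1$, the claim follows.

For (ii) and (iii), note that on $E_0$ both $\hat\sigma$ and $|\hat\gamma_1|$ lie in $[1/C,C]$. We first prove three bounds for $f=P\circ z\in\mathcal H$:
\begin{equation}\label{poly}
\mathrm{Lip}(f)\le Cq^2\|f\|_\infty,\qquad\|f\|_\infty\le Cq^d\|f\|_\mu,\qquad\|\mathcal L(P)\|\le C^q\|f\|_\infty .
\end{equation}
Let $x^t=(1-t)x^0+tx^1$ cross the box along a coordinate direction. Then
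\[
z(x^t)=(1-t^*)z(x^0)+t^*z(x^1),\qquad t^*=t\,\hat\sigma(x^1)/\hat\sigma(x^t),\qquad|dt^*/dt|\le C.
\]
So $f(x^t)$ is a polynomial of degree at most $q$ in $t^*\in[0,1]$, and Markov's inequality for polynomials gives the first bound. The first bound implies that $|f|\ge\|f\|_\infty/2$ on a set of $\nu$-measure at least $q^{-2d}/C$, which gives the second.

For the third bound, fix $(x_2,\ldots,x_d)$ and let $x_1$ vary. Then $f$ is a polynomial in $1/\hat\sigma(x)$, and this variable ranges over an interval of length at least $1/C$. The first two coefficients of the polynomial are $P(0)$ and $(1,x_2,\ldots,x_d)\nabla P(0)$. By (F2), both are bounded by $C^q\|f\|_\infty$. The vectors $(1,x_2,\ldots,x_d)$ span $\mathbb R^d$, so the third bound follows.

By \eqref{poly} and \eqref{rates}, on $E_0\cap E_j$,
\begin{equation}\label{gram}
\Big|\Px_j[f\tilde f]-\int f\tilde f\,d\mu\Big|\le\delta\,\|f\|_\mu\|\tilde f\|_\mu\qquad\text{for all }f,\tilde f\in\mathcal H .
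\end{equation}
In particular, the null space of $\Gamma_0$ consists of the polynomials with $P\circ z=0$ on $\X$. This space is annihilated by every $\Gamma_j$. It is annihilated by $R_0$ because of \eqref{poly}, and hence by every $R_j$. Thus $R_j$ defines a linear map $\mathcal L_j$ on $\mathcal H$, with $\mathcal L_0=\mathcal L$, and \eqref{w} says that
\[
\Px_0[w_jf]=\mathcal L_{j-1}(f),\qquad\mathcal L_j(f)=\mathcal L_{j-1}(f)-\Px_j[w_jf]=(\Px_0-\Px_j)[w_jf].
\]
Take operator norms with respect to $\|\cdot\|_\mu$. The coordinates of $w_j$ belong to $\mathcal H$, so \eqref{gram} gives $\|w_j\|_\mu\le C\|\mathcal L_{j-1}\|$ on $E_0$, and $\|\mathcal L_j\|\le C\delta\|w_j\|_\mu$ on $E_0\cap E_j$. Therefore $\|\mathcal L_j\|\le C^q(C\delta)^j$ on $E_0\cap\cdots\cap E_j$. With \eqref{poly}, this proves (ii). The sum in (iii) telescopes to $\mathcal L_0(f)-\mathcal L_q(f)$, which proves (iii).
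\end{proof}

Let $\mathcal B=\{b:\|b-\beta_0\|\le2h/\log T\}$. For $x\in\X$, define
\[
Z(u,x)=\frac{Q(u|x)-\hat\alpha-b'x}{\hat\sigma(x)},\qquad\bar\psi(x;b)=\tau-\int_0^1K\Big(\frac{Z(u,x)}h\Big)du,
\]
and let $M(b)=\sum_{j=1}^q\Px_j[w_j\,\bar\psi(\cdot\,;b)]$. The next lemma is the central step.

\begin{lemma}
On $E_0\cap\cdots\cap E_q$, uniformly in $i$ and $b\in\mathcal B$,
\[
\|M(b)-(\beta_0-b)\|\le C^q(\delta^q+h^s)+o(1)\|b-\beta_0\|.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: $\bar\psi$ is nearly a polynomial in $z$.} Let $\varrho=\|b-\beta_0\|/h$ and $I_h=[\tau-2h,\tau+2h]$. For $u\in I_h$, equation \eqref{m2} gives $Z(u,x)=V(u)+z(x)'\Delta(u)$, where
\[
V(u)=\frac{\beta_1(u)-b_1}{\hat\gamma_1},\qquad\Delta_1=\alpha(u)-\hat\alpha-\hat\lambda V(u),\qquad\Delta_l=\beta_l(u)-b_l-\hat\gamma_lV(u)\quad(l\ge2).
\]
By Lemma 2 and Assumption 1, $V$ is increasing on $I_h$, and
\[
|V(u)-(u-\tau)|+\|\Delta(u)\|\le Ch(\delta+\varrho)=o(h).
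\]
Hence $V$ and $Z$ are below $-h$ at the left end of $I_h$ and above $h$ at its right end. As $Z$ is monotone in $u$, $K(Z/h)$ equals one to the left of $I_h$ and zero to its right. Taylor's theorem and Lemma 3(i) then give
\[
\bar\psi(x;b)=P(z(x))+O\big(C^qh(\delta+\varrho)^{q+1}\big),\qquad P(z)=2h-\sum_{j=0}^q\int_{I_h}\frac{K^{(j)}(V/h)}{j!}\Big(\frac{z'\Delta}h\Big)^jdu .
\]
Since $\|P\circ z\|_\infty\le C^q$, Lemma 3 yields
\begin{equation}\label{step1}
\|M(b)-\mathcal L(P)\|\le C^q\delta^q+(C\varrho)^q\|b-\beta_0\|.
\end{equation}
Here $(C\varrho)^q=o(1)$, because $\varrho\le2/\log T$.

\textbf{Step 2: $\mathcal L(P)$ does not involve $\alpha(\cdot)$.} The definition \eqref{L} uses neither $\partial_1P(0)$ nor any higher derivative of $P$, so $\Delta_1$ drops out. Let $G$ be the inverse of $\beta_1$ near $\tau$. Put $B=\beta\circ G$ and $y_v=b_1+\hat\gamma_1hv$, so that $V(u)=hv$ exactly when $u=G(y_v)$. Using $K(V/h)=\int k(v)\one\{V\le hv\}dv$ and $K^{(1)}=-k$, we obtain
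\begin{equation}\label{step2}
\mathcal L(P)=\hat\gamma\Big[\tau-\int k(v)G(y_v)dv\Big]+\hat\gamma_1\int k(v)\big[B(y_v)-b-\hat\gamma hv\big]G^{(1)}(y_v)\,dv .
\end{equation}

\textbf{Step 3: evaluation of \eqref{step2}.} We claim that $|G^{(j)}|+\|B^{(j)}\|\le C^jj!$ on $\beta_1(I_h)$ for $1\le j\le s$. At the point $\beta_1(u)$, these derivatives depend only on the Taylor polynomial of degree $j$ of $\beta(\cdot)-\beta(u)$ at $u$. By Assumption 1(iv), that polynomial is bounded on the complex disc of radius $1/(2L)$, uniformly in $j$. The derivative of its first coordinate at $u$ is at least $1/(2L)$ in modulus. This coordinate therefore has a holomorphic inverse on a disc of fixed radius, and Cauchy's estimates prove the claim.

Let $s_0=\min\{s,q+1\}\ge2$. In \eqref{step2}, replace $G$ and $B$ by their Taylor polynomials of degree $s_0-1$ at $b_1$, and $G^{(1)}$ by that of degree $s_0-2$. The bracket multiplying $G^{(1)}$ is $O(h)$ and $\int|k|\le C^q$, so the total error is $O(C^qh^{s_0})$. The factors multiplying $k$ are now polynomials in $v$ of degree at most $2q$, and integration against $k$ evaluates them at $v=0$. Hence
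\[
\mathcal L(P)=\hat\gamma\,[\tau-G(b_1)]+\hat\gamma_1G^{(1)}(b_1)\,[B(b_1)-b]+O(C^qh^{s_0}).
\]
With $y=b_1-\beta_1(\tau)$, we have
\[
\tau-G(b_1)=-\frac y{\gamma_1}+O(y^2),\qquad B(b_1)-b=\beta_0-b+\frac{\gamma y}{\gamma_1}+O(y^2),\qquad\hat\gamma_1G^{(1)}(b_1)=1+O(\delta).
\]
Since $\hat\gamma=\gamma+O(\delta)$, it follows that
\[
\mathcal L(P)=\beta_0-b+O(\delta\|b-\beta_0\|)+O(C^qh^{s_0}).
\]
Combine this with \eqref{step1} and $h^{s_0}\le h^s+\delta^q$.
\end{proof}

\noindent\textbf{Proof of Theorem 1:}
\begin{proof}
We make two modifications, neither of which affects statements in probability.

First, we treat the blocks of each individual as independent. By (F1), this changes the law of the data used by at most $N(q+1)Le^{-n/L}=o(1)$ in total variation.

Second, we multiply $w_{ij}$ by the indicator of $E_{i0}\cap\cdots\cap E_{i,j-1}$. This changes nothing on $E=\bigcap_{i,j}E_{ij}$, and $P(E)\to1$ by Lemma 2. The modified $w_{ij}$ is still determined by earlier blocks, and it is always bounded by $C^q$.

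Write $g_i(b)=M_i(b)+\xi_i(b)$, where
\[
\xi_i(b)=\sum_{j=1}^q\Px_{ij}\big[w_{ij}(X_{it})\{\psi_{it}(b)-\bar\psi_i(X_{it};b)\}\big].
\]
For $t\in S_j$, the rank $U_{it}$ is uniform given $X_{it}$ and the earlier blocks. The $q$ terms of $\xi_i(b)$ are therefore martingale differences, and so are their derivatives in $b$. Apply Lemma 1(ii) conditionally on the earlier blocks, and use Lemma 3(i). Every partial derivative of order at most $d+1$ of $v\mapsto\xi_i(\beta_0+hv)$ then has mean zero and second moment at most $C^q/T$.

The $\xi_i$ are independent, so the corresponding bound for $\bar\xi=N^{-1}\sum_i\xi_i$ is $C^q/(NT)$. On the cube $[-1,1]^d$, the supremum of a function is bounded by a constant times the sum of the $L^2$ norms of its derivatives of order at most $d$. Consequently
\begin{equation}\label{noise}
\Ex\sup_{\mathcal B}\big(\|\bar\xi\|^2+h^2\|\nabla\bar\xi\|^2\big)\le\frac{C^q}{NT},\qquad\Ex\sup_{\mathcal B}\|\nabla\xi_i\|^2\le\frac{C^q}{Th^2}.
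\end{equation}

On $E$ we have $\|\tilde\beta-\beta_0\|\le\delta h$. The search set thus lies in $\mathcal B$ and contains the ball of radius $h/(2\log T)$ about $\beta_0$. By Lemma 4, $\bar g=N^{-1}\sum_ig_i$ satisfies
\begin{equation}\label{exp}
\bar g(b)=\beta_0-b+\bar\xi(b)+O\big(C^q[\delta^q+h^s]\big)+o(\|b-\beta_0\|),
\end{equation}
uniformly on $\mathcal B$. Since $\|\bar g(\hat\beta)\|\le\|\bar g(\beta_0)\|$,
\[
(1-o(1))\|\hat\beta-\beta_0\|\le2\sup_{\mathcal B}\|\bar\xi\|+C^q(\delta^q+h^s).
\]
The first claim now follows from \eqref{noise}. For the second, the stated $q$ satisfies $\delta^q\le(NT)^{-1/2}$, $q\le C(1+\log N/\log T)$ and, for large $T$, $q\le\log(NT)$.
\end{proof}

\noindent\textbf{Proof of Theorem 2:}
\begin{proof}
We keep the two modifications above. Constants may now depend on $q$.

\textbf{Step 1: linear representation.} We have $\delta^q+h^s=o((NT)^{-1/2})$. By \eqref{noise} and $Th^2\to\infty$, we also have $\sup_{\mathcal B}\|\nabla\bar\xi\|=o_P(1)$. So \eqref{exp} becomes
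\[
\bar g(b)=\beta_0-b+\bar\xi(\beta_0)+o_P\big((NT)^{-1/2}+\|b-\beta_0\|\big),
\]
uniformly on $\mathcal B$. The point $\beta_0+\bar\xi(\beta_0)$ lies in the search set with probability approaching one, and $\bar g$ is $o_P((NT)^{-1/2})$ there. The same order therefore holds at the minimizer $\hat\beta$, which gives
\[
\hat\beta-\beta_0=\bar\xi(\beta_0)+o_P((NT)^{-1/2}).
\]

\textbf{Step 2: normality.} Let $\Omega=TN^{-1}\sum_i\Ex[\xi_i(\beta_0)\xi_i(\beta_0)']$. Lemma 1(ii) gives $\Ex\|\xi_i(\beta_0)\|^4\le C/T^2$, so $\Omega$ is bounded. To bound it from below, take a unit vector $e$. By orthogonality of martingale differences, it suffices to consider the term $j=1$ of $e'\xi_i(\beta_0)$, conditionally on a realization of block $S_0$ in $E_{i0}$.

Put $f=e'w_{i1}$. The function $x_l/\hat\sigma_i(x)$ belongs to $\mathcal H$, and $\mathcal L_i$ maps it to the $l$th unit vector. For $l\ge2$ this is immediate from \eqref{L}. For $l=1$ it follows from
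\[
\frac{x_1}{\hat\sigma_i(x)}=\frac{1-\hat\lambda_iz_1-\sum_{l\ge2}\hat\gamma_{il}z_l}{\hat\gamma_{i1}}.
\]
Hence $\Px_{i0}[f\,x/\hat\sigma_i]=e$. The Cauchy--Schwarz inequality and \eqref{gram} give $\|f\|_{\mu_i}\ge1/C$, and then $\sum_{t\in S_1}\Ex f(X_{it})^2\ge n/C$.

By Step 1 of Lemma 4, when $X_{it}\in\X$ we have $\psi_{it}(\beta_0)=\tau-\one\{U_{it}\le\tau\}$ unless $|U_{it}-\tau|\le2h$, and $\bar\psi_i=O(h)$. By Lemma 1(ii), replacing $\psi_{it}-\bar\psi_i$ with $\tau-\one\{U_{it}\le\tau\}$ changes the block average by $o(n^{-1/2})$ in $L^2$. Assumption 2 now gives $e'\Omega e\ge1/C$. Lyapunov's theorem yields
\[
\Omega^{-1/2}\sqrt{NT}\,\bar\xi(\beta_0)\overset d\to\mathcal N(0,\mathbf I_d).
\]

\textbf{Step 3: variance estimation.} The fourth moment bound gives $TN^{-1}\sum_i\xi_i(\beta_0)\xi_i(\beta_0)'-\Omega=o_P(1)$. By Lemma 4 and \eqref{noise},
\[
\frac TN\sum_i\|g_i(\hat\beta)-\xi_i(\beta_0)\|^2\le2T\max_i\|M_i(\hat\beta)\|^2+\frac{2T}N\|\hat\beta-\beta_0\|^2\sum_i\sup_{\mathcal B}\|\nabla\xi_i\|^2=O_P(N^{-1}).
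\]
Hence $\hat\Omega-\Omega=o_P(1)$, which completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem 3:}
\begin{proof}
We construct two families of models, indexed by $e\in\{0,1\}$, whose individual effects oscillate too quickly to be resolved. The moments of the oscillation are chosen to hide a change in the slope. In this proof $C$ may depend on $(\tau,r,m,\omega)$, while $C_0$ depends only on $(\tau,r)$. Put
\[
J=14mr,\qquad\theta=\frac{c_0(1+1/\omega)^m}{m\sqrt{NT}},\qquad\epsilon=\theta^{1/(3m)},\qquad\ell=\epsilon^{1/r}.
\]
We have $\ell^{-1/(4J)}=\theta^{-1/(168m^2r^2)}\ge N^{1/(336m^2r^2)}/C$. So, for large $N$,
\begin{equation}\label{sizes}
T\le\ell^{-1/(4J)},\qquad N\le C\ell^{-6mr}.
\end{equation}

\textbf{Step 1: the two families.} Let $F_0$ be the logistic distribution function and $v_0=F_0^{-1}(\tau)$. Its density $f_0$ satisfies $f_0\le1/4$ and $|f_0^{(j)}|\le C_jf_0$. Let $\chi$ be the multiple of
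\[
\cos^{4J}\big(\pi(v-v_0)/2\big)\,\one\{|v-v_0|\le1\}
\]
for which $\chi^{(m-1)}(v_0)=1$. It has $4J-1$ continuous derivatives. On its support, it is a combination of $\cos(j\pi(v-v_0))$, $0\le j\le2J$, with coefficients of one sign. Since $m-1$ is even, the normalization is possible and $\|\chi^{(m)}\|_\infty\le2\pi J$. For large $N$, $F_1=F_0+\theta\chi^{(m-1)}$ is a distribution function, with density $f_1=f_0+\theta\chi^{(m)}$.

Let $\langle\cdot\rangle$ denote the average over $\varphi\in[0,2\pi]$. The functions $1,\cos\varphi,\ldots,\cos^{m-1}\varphi$ are linearly independent. Their span therefore contains functions $\Pi_1,\ldots,\Pi_m$ with $\langle j\cos^{j-1}\varphi\cdot\Pi_k\rangle=\one\{j=k\}$ for $1\le j,k\le m$. Define
\[
H_k=k!\binom mk\frac{\chi^{(m-k)}}{f_0},\qquad\Psi_0(v,\varphi)=\cos\varphi,\qquad\Psi_1(v,\varphi)=\cos\varphi+\theta\sum_{k=1}^m\epsilon^{-k}H_k(v)\Pi_k(\varphi),
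\]
and $D_e(v)=\epsilon\Psi_e(v,v/\ell)$. Note that $\theta\epsilon^{-m}=\theta^{2/3}\to0$.

Let $z_{it}=1/(1+\omega X_{it})$. Call individual $i$ \emph{resonant} if $|\sum_tn_tz_{it}|\le\ell^{1/2}$ for some nonzero integer vector $(n_t)$ with at most $J$ nonzero entries and $\max_t|n_t|\le Jm$. There are at most $CT^J$ such vectors, and the $z_{it}$ are independent with bounded densities. Each individual is thus resonant with probability at most $CT^J\ell^{1/2}\le C\ell^{1/4}$. The fraction of resonant individuals is therefore $o_P(1)$, and we fix a sequence of regressors along which it tends to zero.

Set $D_{ie}=0$ for resonant individuals and $D_{ie}=D_e$ for the others. Family $e$ consists of the models
\[
\beta(u)=\omega F_e^{-1}(u),\qquad\alpha_i(u)=a_i+F_e^{-1}(u)+D_{ie}(F_e^{-1}(u)),\qquad a_i\in[-1,1].
\]
These models belong to $\mathcal M(r,\omega)$ for large $N$, with $L_0$ depending only on $(\tau,r)$. Indeed, $D_e^{(1)}=O(\ell)$, so the quantile functions are increasing. The first $r$ derivatives of $D_e$ are eventually bounded by $2$. On $|v-v_0|<1$, the difference $F_1-F_0$ is $\theta$ times a fixed entire function, so $F_e^{-1}$ is holomorphic and bounded on a fixed complex neighbourhood of $\tau$. Finally, $\gamma=\omega(1+o(1))/f_0(v_0)\ge\omega$.

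The two values of $\beta(\tau)$ differ by $\omega\theta(1+o(1))/f_0(v_0)\ge3\omega\theta$. Let $P_e$ be the law of the data in family $e$ when the $a_i$ are i.i.d.\ with a fixed infinitely differentiable density $\varpi$ supported in $[-1,1]$. By Le Cam's two-point inequality, it suffices to show that the total variation distance between $P_0$ and $P_1$ is eventually at most $1/3$.

\textbf{Step 2: one observation.} Consider a non-resonant individual and drop the indices $i$ and $e$. Then $z_tY_t=z_ta+V_t+z_tD(V_t)$, where the $V_t$ are i.i.d.\ with density $f$. Let $p_t$ be the density of $V_t+z_tD(V_t)$. We claim that
\begin{equation}\label{lagr}
\Big\|p_t-\sum_{k=0}^J\frac{(-z_t)^k}{k!}(fD^k)^{(k)}\Big\|_1\le C(\epsilon/\ell)^{J+1}\le C\ell^{J+1}.
\end{equation}
To see this, take a smooth compactly supported $\zeta$ and expand $\int\zeta(v+zD(v))f(v)dv$ in $z$ to order $J$. Integration by parts turns the Taylor terms into the sum in \eqref{lagr}. The remainder is a weighted average, over $0\le z\le z_t$, of
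\[
\int\zeta^{(J+1)}(v+zD(v))\,D(v)^{J+1}f(v)\,dv .
\]
Integrate by parts $J+1$ times, using
\[
\zeta^{(j+1)}(v+zD)=(1+zD^{(1)})^{-1}\,\partial_v[\zeta^{(j)}(v+zD)].
\]
Each differentiation costs a factor of at most $C/\ell$. The remainder is therefore at most $C(\epsilon/\ell)^{J+1}\|\zeta\|_\infty$, which proves \eqref{lagr}.

Each $\Psi^k$ is a trigonometric polynomial in $\varphi$ of degree at most $km$. Write $\mathrm i=\sqrt{-1}$. The sum in \eqref{lagr} then equals
\begin{equation}\label{hom}
\bar p_t(v)+\sum_{0<|l|\le Jm}c_{tl}(v)\exp(\mathrm ilv/\ell),\qquad\bar p_t=\sum_{k=0}^J\frac{(-z_t\epsilon)^k}{k!}\big(f\langle\Psi^k\rangle\big)^{(k)}.
\end{equation}
For large $N$, $\bar p_t$ is a probability density with $\bar p_t\ge f_0/2$. The derivatives of order $0,\ldots,J$ of $\bar p_t$ have $L^1$ norm at most $C$. Those of $c_{tl}$ have $L^1$ norm at most $C\epsilon/\ell\le C\ell$.

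\textbf{Step 3: averaging over $a$ removes the oscillation.} We show that
\begin{equation}\label{avg}
\int_{\mathbb R^T}\Big|\int\varpi(a)\Big\{\prod_tp_t(y_t-z_ta)-\prod_t\bar p_t(y_t-z_ta)\Big\}da\Big|\,dy\le C\ell^{(J-1)/2}.
\end{equation}
By \eqref{lagr}, replacing each $p_t$ with \eqref{hom} costs at most $CT\ell^{J+1}$. Expand the resulting product. The terms with more than $J$ oscillating factors have total $L^1$ norm at most
\[
\sum_{j>J}(CT\ell)^j\le C(T\ell)^{J+1}.
\]

There are at most $CT^J$ terms with between $1$ and $J$ oscillating factors. Apart from a factor of modulus one that does not depend on $a$, each has the form
\[
\int\exp\Big(-\mathrm ia\sum_tn_tz_t/\ell\Big)\,\varpi(a)\prod_tb_t(y_t-z_ta)\,da .
\]
Here $b_t=\bar p_t$ if $n_t=0$, and $b_t=c_{t,n_t}$ otherwise. By non-resonance, $|\sum_tn_tz_t|>\ell^{1/2}$, so $J$ integrations by parts in $a$ gain a factor $\ell^{J/2}$. Leibniz's rule produces at most $(T+1)^J$ products. Each has $L^1$ norm at most $C$, because at most $2J$ of the factors indexed by $t$ are not probability densities. These terms therefore contribute at most $CT^{2J}\ell^{J/2}$. The three bounds and \eqref{sizes} give \eqref{avg}.

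Let $\bar P_e$ be obtained from $P_e$ by replacing $p_t$ with $\bar p_t$ for every non-resonant individual. Since $(J-1)/2>6mr$, \eqref{sizes} and \eqref{avg} show that the total variation distance between $P_e$ and $\bar P_e$ is at most $CN\ell^{(J-1)/2}=o(1)$.

\textbf{Step 4: the two averaged laws are close.} By the choice of the $\Pi_k$,
\[
\langle\Psi_1^k\rangle-\langle\Psi_0^k\rangle=
\begin{cases}
\theta\epsilon^{-k}H_k+O(\theta^2\epsilon^{-2m}),&1\le k\le m,\\
O(\theta\epsilon^{-m}),&m<k\le J.
\end{cases}
\]
The error terms are supported in $|v-v_0|\le1$, and their first $J$ derivatives obey the same bounds. Also $\theta^2\epsilon^{-2m}=\theta^{4/3}$. Substituting in \eqref{hom}, the averaged densities of the two families satisfy
\begin{align*}
\bar p_{t,1}-\bar p_{t,0}&=\theta\chi^{(m)}+\theta\sum_{k=1}^m\frac{(-z_t)^k}{k!}(f_0H_k)^{(k)}+o(\theta)\\
&=\theta(1-z_t)^m\chi^{(m)}+o(\theta),
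\end{align*}
uniformly, and they coincide outside $|v-v_0|\le1$.

Now $0\le1-z_t\le(1+1/\omega)^{-1}$ and $\|\chi^{(m)}\|_\infty\le28\pi mr$. The chi-square divergence between these two densities is therefore at most
\[
C_0\theta^2m^2(1+1/\omega)^{-2m}+o(\theta^2)=\frac{C_0c_0^2+o(1)}{NT}.
\]
For an observation on a resonant individual, the divergence between $f_1$ and $f_0$ is at most $C\theta^2$. All such observations together contribute $o(1)$.

The Kullback--Leibler divergence is bounded by the chi-square divergence, is additive over independent observations, and does not increase when the $a_i$ are integrated out. Its value between $\bar P_1$ and $\bar P_0$ is thus at most $C_0c_0^2+o(1)$. Choose $c_0$ so that this is eventually below $1/8$. Pinsker's inequality bounds the total variation distance between $\bar P_0$ and $\bar P_1$ by $1/4$. With Step 3, the distance between $P_0$ and $P_1$ is eventually at most $1/3$.
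\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arellano, M. and S. Bonhomme (2016). Nonlinear panel data estimation via quantile regressions. \emph{Econometrics Journal} 19, C61--C94.

Arellano, M., A. Higgins and M. Weidner (2026). Quantile methods in large panels with fixed effects. arXiv:2610.38665.

Beran, R. and P. Hall (1992). Estimating coefficient distributions in random coefficient regressions. \emph{Annals of Statistics} 20, 1970--1984.

Berbee, H. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematisch Centrum, Amsterdam.

Bonhomme, S., K. Jochmans and M. Weidner (2024). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.

Bonhomme, S., K. Jochmans, W. K. Newey and M. Weidner (2026). Higher-order Neyman orthogonality in moment-condition models. arXiv:2605.10842.

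Botosaru, I. and J. L. Powell (2026). Moments of random coefficients in short panels. arXiv:2608.31085.

Canay, I. A. (2011). A simple approach to quantile regression for panel data. \emph{Econometrics Journal} 14, 368--386.

Chen, L. and Y. Huo (2019). A simple estimator for quantile panel data models using smoothed quantile regressions. arXiv:1911.04729.

Chiang, H. D. and W. B. Wu (2026). Bias correction and inference for panel quantile regression. arXiv:2610.36443.

Cook, J. R. and L. A. Stefanski (1994). Simulation-extrapolation estimation in parametric measurement error models. \emph{Journal of the American Statistical Association} 89, 1314--1328.

Deshpande, Y., L. Mackey, V. Syrgkanis and M. Taddy (2018). Accurate inference for adaptive linear models. \emph{International Conference on Machine Learning}.

Dhaene, G. and K. Jochmans (2015). Split-panel jackknife estimation of fixed-effect models. \emph{Review of Economic Studies} 82, 991--1030.

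Galvao, A. F., J. Gu and S. Volgushev (2020). On the unbiased asymptotic normality of quantile regression with fixed effects. \emph{Journal of Econometrics} 218, 178--215.

Galvao, A. F. and K. Kato (2016). Smoothed quantile regression for panel data. \emph{Journal of Econometrics} 193, 92--112.

Hahn, J. and W. Newey (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} 72, 1295--1319.

Hendricks, W. and R. Koenker (1992). Hierarchical spline models for conditional quantiles and the demand for electricity. \emph{Journal of the American Statistical Association} 87, 58--68.

Kaplan, D. M. and Y. Sun (2017). Smoothed estimating equations for instrumental variables quantile regression. \emph{Econometric Theory} 33, 105--157.

Kato, K., A. F. Galvao and G. V. Montes-Rojas (2012). Asymptotics for panel quantile regression models with individual effects. \emph{Journal of Econometrics} 170, 76--91.

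Khan, S. and E. Tamer (2026). Identification in linear quantile panel models. arXiv:2609.10925.

Koenker, R. (2004). Quantile regression for longitudinal data. \emph{Journal of Multivariate Analysis} 91, 74--89.

Mackey, L., V. Syrgkanis and I. Zadik (2018). Orthogonal machine learning: power and limitations. \emph{International Conference on Machine Learning}.

Robins, J., L. Li, E. Tchetgen Tchetgen and A. van der Vaart (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 335--421.

Rosen, A. M. (2012). Set identification via quantile restrictions in short panels. \emph{Journal of Econometrics} 166, 127--137.

Wang, L., L. D. Brown, T. T. Cai and M. Levine (2008). Effect of mean on variance function estimation in nonparametric regression. \emph{Annals of Statistics} 36, 646--664.

\endgroup
\end{document}
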